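\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Diff}{\mathrm{Diff}}
\DeclareMathOperator*{\E}{\mathbf E}

\title{Sandwiching Is Necessary for Learning with Distribution Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran et al.\ recently showed that low-degree $\cL_1$ sandwiching polynomials suffice for PQ learning, and asked whether they are necessary. We prove that they are necessary for statistical query algorithms, even when the labels are noiseless.

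Let $\cC$ be any concept class and let the training marginal be Gaussian. If set differences of two rotated members of $\cC$ can be PQ learned to error $\eps$ with statistical query complexity $d^{t}$, then $\cC$ has sandwiching degree $\mathrm{poly}(t,\log(1/\eps))$. Some closure assumption is needed, as a single halfspace shows. We also prove a necessity theorem on the hypercube. There, PQ learning size-$d$ DNFs to error $1/d$ requires complexity $d^{\widetilde\Omega(\log^2 d)}$, which nearly matches the known algorithm and separates PQ learning from PAC learning.

The main ingredient is a dimension-free structure theorem: a subset of Gaussian space has low sandwiching degree if and only if its \emph{boundary} is covered by a low-degree polynomial of small mean.
\end{abstract}

\section{Introduction}

Predictors are often used on data that does not follow their training distribution. The PQ model of Goldwasser et al.~\cite{GKKM20} asks for a guarantee that survives any such change. The learner sees labeled training data and unlabeled test data, and it may abstain on individual points. It must rarely err on the test points where it predicts, and it must rarely abstain under the training distribution. Finite VC dimension makes this possible statistically. Our subject is when it is possible efficiently.

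For a fixed training marginal, the general-purpose algorithms all rely on \emph{sandwiching polynomials}. These are low-degree polynomials that bound the concept pointwise from above and below and are close on average. The strongest result is due to Chandrasekaran, Gkrinias, Klivans, Stavropoulos and Vasilyan~\cite{CGKSV26}. Their Iterative Chow Filtering (ICF) algorithm PQ learns any class of $\cL_1$ sandwiching degree $\ell$ in time $d^{O(\ell)}$. They leave open whether a condition of this kind is necessary.

There is reason to doubt it. Sandwiching is a global property of a concept, whereas a learner with clean labels can first locate the concept and then worry only about its close neighbors. This really helps. A Gaussian halfspace has sandwiching degree $\Omega(1/\eps^2)$~\cite{DKPZ21}, yet it can be PQ learned in time $d^{O(\log(1/\eps))}$~\cite{GSSV24}.

We show that such savings disappear once the target may be the difference of \emph{two} concepts. For every class, a statistical query (SQ) algorithm for that problem forces the existence of low-degree sandwiching polynomials. Hence no SQ algorithm improves on ICF by more than a polynomial in the exponent.

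The reason is geometric. The difference of two nearly equal concepts is a thin shell around a boundary. It is invisible in the training data, so the learner must be able to detect test distributions that sit on it. This yields a polynomial that covers the boundary. Our main technical result turns any such polynomial into a sandwich for the whole concept.

\subsection{Our Results}

Our lower bounds are summarized in Table~\ref{table}. All of them hold in the realizable case. They therefore also apply to the agnostic guarantee of~\cite{CGKSV26}.

\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
\textbf{Class being learned}&\textbf{Marginal}&\textbf{This Work}&\textbf{Prior Work}\\
\midrule
Differences of two members of any $\cC$&Gaussian&$d^{\ell^{\Omega(1)}}$&specific classes only\\
Thresholds of few members of any $\cC$&Uniform&$d^{\Omega(\ell)}$&specific classes only\\
DNFs of size $d$, error $1/d$&Uniform&$d^{\widetilde\Omega(\log^2d)}$&$d^{\Omega(\log d)}$ \cite{BFJ94}\\
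\bottomrule
\end{tabular}
\caption{Lower bounds on the SQ complexity of PQ learning. Here $\ell$ is the $\cL_1$ sandwiching degree of $\cC$, and the error is constant in the first two rows.}
\label{table}
\end{table}

An SQ algorithm~\cite{Kea98} with tolerance $\tau$ may ask for the expectation of a $[-1,1]$-valued function under the labeled training distribution or under the test marginal. It receives an answer within $\tau$ of the truth. We place no limit on its running time.

\begin{definition}[Realizable PQ and TDS Learning \cite{GKKM20,KSV24a}]
Let the training marginal be $\cD$, let the test marginal $Q$ be arbitrary, and let all labels be given by an unknown concept $c$ in the class.
\begin{enumerate}
\item An \emph{$\eps$-PQ learner} outputs a hypothesis $h$ and a selector $s$. With probability at least $2/3$, they satisfy $Q(h\ne c,\ s=1)\le\eps$ and $\cD(s=0)\le\eps$.
\item An \emph{$\eps$-TDS learner} either rejects or outputs $h$. With probability at least $2/3$, any output satisfies $Q(h\neq c)\le\eps$, and there is an output if $Q=\cD$.
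\end{enumerate}
\end{definition}

\begin{definition}[Sandwiching Degree]
$\cL_1(f,\cD,\eps)$ is the least $\ell$ for which there are polynomials $p_{\rm down}\le f\le p_{\rm up}$ of degree at most $\ell$ with $\E_\cD[p_{\rm up}-p_{\rm down}]\le\eps$. For a class $\cC$ we take the supremum over $f\in\cC$.
\end{definition}

Write $\gamma_n$ for the standard Gaussian on $\R^n$. For a class $\cC$ of Borel functions $\R^n\to\{0,1\}$ and $d\ge n$, define
\[
\cC^{(d)}=\{x\mapsto f(Ux): f\in\cC,\ U\in\R^{n\times d},\ UU^\top=I\},\qquad
\Diff(\cC^{(d)})=\{c\wedge\neg c': c,c'\in\cC^{(d)}\}.
\]
Our main result makes no further assumption on $\cC$.

\begin{theorem}[PQ Learning Requires Sandwiching]\label{thm:main}
Let $d\ge n^{20}$ exceed an absolute constant, let $1\le t\le d^{1/20}$ be an integer, and let $d^{-t}\le\eps\le1/2$. Suppose $\Diff(\cC^{(d)})$ has an SQ $\eps$-PQ learner, or an SQ $\eps$-TDS learner, with respect to $\gamma_d$, using at most $\exp(d^{1/10})$ queries of tolerance $d^{-t}$. Then
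\[
\cL_1(\cC,\gamma_n,6400\,\eps)\le O\big((t\log(1/\eps))^{17}\big).
\]
\end{theorem}

The proof rests on the following structure theorem. The \emph{boundary} $\partial f$ is the set of points at which $f$ is not locally constant.

\begin{theorem}[Sandwiching from the Boundary]\label{thm:boundary}
Let $f\colon\R^n\to\{0,1\}$ be Borel, $\ell\ge1$ and $0<\eps\le1/2$. Suppose a polynomial $g$ of degree at most $\ell$ satisfies $g\ge\one_{\partial f}$ and $\E_{\gamma_n}g\le\eps$. Then
\[
\cL_1(f,\gamma_n,400\,\eps)\le O\big((\ell\log(1/\eps))^{17}\big).
\]
\end{theorem}

The converse is immediate, because $p_{\rm up}-p_{\rm down}\ge\one_{\partial f}$ for every sandwiching pair. Neither direction depends on $n$.

\paragraph{Closure Under Boolean Operations.}
It is not obvious that $\cL_1$ sandwiching survives even one intersection, since a product of two polynomials with small means can have a large mean. Boundaries are easier to combine. The boundary of any Boolean function of $f_1,\dots,f_m$ lies in $\bigcup_i\partial f_i$, so the sum of the $m$ sandwiching gaps covers it. Theorem~\ref{thm:boundary} then gives the following.

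\begin{corollary}\label{cor:closure}
If $\cL_1(\cC,\gamma_n,\eps/m)\le\ell$, where $\ell\geq1$ and $\eps\le1/2$, then every Boolean function $F$ of $m$ members of $\cC$ has $\cL_1(F,\gamma_n,400\eps)\le O((\ell\log(1/\eps))^{17})$.
\end{corollary}

\paragraph{Universality of Iterative Chow Filtering.}
Together with the algorithm of~\cite{CGKSV26}, our theorems show that noiseless PQ learning of differences already implies much stronger guarantees.

\begin{corollary}\label{cor:universal}
Let $\cC_d$ be a class over $\R^d$ for each $d$, with $\cC_n^{(d)}\subseteq\cC_d$ for $n\le d$. Suppose that for every fixed $\eps$, differences of two members of $\cC_d$ have an SQ $\eps$-PQ learner with respect to $\gamma_d$, with $\mathrm{poly}(d)$ queries and tolerance $1/\mathrm{poly}(d)$. Then:
\begin{enumerate}
\item $\sup_d\cL_1(\cC_d,\gamma_d,\eps)<\infty$ for every $\eps>0$.
\item For every fixed $m$, error and rejection rate, ICF learns all Boolean functions of $m$ members of $\cC_d$ in time $\mathrm{poly}(d)$, with the agnostic PQ guarantee of \cite[Definition 1.1]{CGKSV26}.
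\end{enumerate}
The same holds with quasipolynomial complexities and polylogarithmic degree.
\end{corollary}

Through~\cite{CKK24,KSTV25}, the same hypothesis also yields efficient algorithms for agnostic TDS learning and for learning with heavy contamination.

\paragraph{The Hypercube.}
On the cube, distinct concepts need not be close, so we use a different closure operation. There is then no polynomial loss in the exponent. Write $\mu_n$ for the uniform distribution on $\{\pm1\}^n$. For a class $\cC$ over $\{\pm1\}^n$, let $\mathrm{Thr}_m(\cC)$ consist of the functions $\one\{\pm\sum_{i\le m}f(x^{(i)})\ge b\}$ on $\{\pm1\}^d$. Here $f\in\cC$, $b\in\R$, and the $x^{(i)}$ are $n$-tuples of literals on $mn$ distinct variables.

\begin{theorem}\label{thm:cube}
The following hold with respect to $\mu_d$, for PQ and for TDS learners.
\begin{enumerate}
\item Let $\tau\le1/10$, $m\ge2\eps^{-2}\ln(2/\tau)$ and $d\ge(mn)^2$. If $\mathrm{Thr}_m(\cC)$ has an SQ learner with error $1/10$ and $q\ge1$ queries of tolerance $\tau$, then $\cL_1(\cC,\mu_n,2\eps)\le O(\log(q/\tau)/\log d)$.
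\item Every SQ learner with error $1/d$ for DNFs with $d$ terms has $q/\tau\ge d^{\Omega(\log^2d/\log\log d)}$.
\end{enumerate}
\end{theorem}

In the setting of the second part, ICF runs in time $d^{O(\log^2d)}$, using the sandwiching bounds of~\cite{Baz09,Raz09,Tal17}. Its exponent is thus optimal up to a $\log\log d$ factor. Ordinary PAC learning takes only time $d^{O(\log d)}$~\cite{Ver90}.

\subsection{Our Techniques}

If $f$ has no low-degree sandwich, duality gives a distribution $\nu$ that matches many Gaussian moments and changes the mean of $f$. This does not by itself trouble a PQ learner. The learner may recover $f$ from the labels and then predict correctly under $\nu$. A lower bound needs a concept that the labels do not reveal.

Such concepts come from tiny rotations. On $\R^{2n}$, the functions $f(x)$ and $f(x\cos\theta+z\sin\theta)$ disagree with probability tending to $0$ as $\theta\to0$. If a moment-matching distribution puts noticeable mass on their difference, we hide it in a random subspace and the learner fails. Otherwise, duality covers the disagreement set by a polynomial of small mean. Averaging that polynomial over $z$ covers $\partial f$.

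It remains to pass from the boundary to the interior. A moment-matching $\nu$ avoids the cover of $\partial f$. But it could conceivably sit in small pockets enclosed by the boundary, on which $f$ is arbitrary. We rule this out in three steps.

\begin{enumerate}
\item From a point $x$ we run a random path that ends at a Gaussian point $z$ \emph{independent of $x$}. Polynomial inequalities certify that the path does not cross $\partial f$, and so that $f(x)=f(z)$. Most paths fail the certificate. A spectral argument shows that, for most $x$, the fraction that pass is at least $\exp(-\mathrm{poly}(\ell,\log(1/\eps)))$.
\item We weight each path by a product of reciprocals of polynomials, so that crossing paths get far less weight than this fraction. The total weight of the paths ending in $\{f=0\}$ then reveals $f(x)$. In this expression $f$ is evaluated only at $z$, so the dependence on $x$ is explicit and smooth.
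\item We show that moment matching fools the resulting function. Smoothness gives a good Hermite approximation under the Gaussian, which normally says nothing about $\nu$. However, an algebraic identity bounds the approximation error pointwise by \emph{polynomials} of tiny norm. Their norms are the same under $\nu$.
\end{enumerate}

\subsection{Related Work}

\paragraph{Algorithms.}
Sandwiching was used for testable learning in~\cite{GKK23}, for TDS learning in~\cite{KSV24a,CKK24}, and for PQ learning in~\cite{GSSV24,CGKSV26}. Without distributional assumptions, PQ learning is equivalent to reliable learning~\cite{KK21} and to TDS learning~\cite{KPSV26}. Those equivalences do not address a fixed training marginal.

\paragraph{Lower Bounds.}
For agnostic learning, polynomial approximation is known to be necessary in the SQ model~\cite{DFTWW15,DKPZ21}. Our results are analogues for distribution shift. The first SQ lower bounds for TDS learning, for halfspaces and their intersections, are due to Klivans, Stavropoulos and Vasilyan~\cite{KSV24b}. We take from them the idea of using a concept that is almost constant on the training distribution. Diakonikolas, Iakovidis, Kane and Ma~\cite{DIKM26} prove a $d^{\Omega(1/\eps^2)}$ bound for realizable PQ and TDS learning of a particular multi-index class. Stavropoulos~\cite{Sta26} treats an agnostic variant of TDS learning for halfspaces. We know of no earlier PQ lower bound that applies to a general class. We hide distributions as in non-Gaussian component analysis~\cite{DKS17}. Lemma~\ref{lem:hide} is a variant of a result of~\cite{DKRS23}, which we reprove in the form we need.

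\paragraph{Sandwiching Polynomials.}
The duality with moment matching goes back to~\cite{Isi62,Baz09}. The closest result to Theorem~\ref{thm:boundary} is in~\cite{KSV26}, where the sandwiching degree is bounded by a polynomial in the boundary smoothness and the intrinsic dimension. We assume a polynomial cover in place of smoothness. This condition is also necessary, and it removes the dimension.

\section{Preliminaries}

Logarithms are base $2$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|_p$ for the Gaussian $L_p$ norm. The operator $\Pi_K$ projects onto polynomials of degree at most $K$ in $L_2(\gamma)$, and $T_\rho$ is the Ornstein--Uhlenbeck noise operator. A distribution \emph{matches $K$ moments} if it agrees with $\gamma$ on all polynomials of degree at most $K$.

\begin{fact}[Hypercontractivity {\cite[Chapters 9 and 11]{OD14}}]\label{fact:hyper}
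If $q$ is a polynomial of degree at most $j$, possibly Hilbert-valued, then $\|q\|_p\le(p-1)^{j/2}\|q\|_2$ for $p\ge2$, and $\|q\|_2\le e^j\|q\|_1$.
\end{fact}

The Hilbert-valued case follows from the scalar one by Minkowski's and H\"older's inequalities. The next fact is proved in Appendix~\ref{app:prelim}.

\begin{fact}[Duality]\label{fact:dual}
For $f\colon\R^k\to\{0,1\}$, the minimum of $\E_\gamma g$ over polynomials $g\ge f$ of degree at most $K$ equals the supremum of $\E_\nu f$ over finitely supported $\nu$ that match $K$ moments.
\end{fact}

\section{Sandwiching from the Boundary}\label{sec:boundary}

The proof of Theorem~\ref{thm:boundary} replaces $f$ by a function of the following form. Let $\omega$ be a random variable and let $c(\omega)\in[0,1]$. Let $P_1,\dots,P_M\ge1$ be polynomials in $x$ of degree at most $\Delta$, with coefficients depending on $\omega$. For $\sigma>0$, set
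\begin{equation}\label{eq:u}
W=\E_\omega\frac{c(\omega)}{P_1\cdots P_M},\qquad u=\frac{\sigma}{\sigma+W},\qquad h_a=\frac{u}{P_1\cdots P_a}.
\end{equation}
Our key lemma says that $u$ is fooled as soon as the functions $h_a$ have very small Hermite tails under the Gaussian.

\begin{lemma}[Reciprocal Transfer]\label{lem:transfer}
If $K\ge\Delta\geq1$ and $\nu$ matches $4K$ moments, then
\[
\Big|\E_\nu u-\E_\gamma u\Big|\le\frac{15\,(3K)^{\Delta/2}}{\sigma}\sum_{a=1}^M\E_\omega\Big[\|P_a\|_2\,\|h_a-\Pi_{K-\Delta}h_a\|_2\Big].
\]
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_K$ and define the commutator $[A]h=A\cdot\Pi h-\Pi(Ah)$. It is defined at every point, since $\Pi$ outputs a polynomial. Expanding the definitions gives the usual rules
\begin{equation}\label{eq:rules}
[AB]h=B\cdot[A]h+[B](Ah),\qquad [1/P]h=-\frac1P\,[P](h/P).
\end{equation}
Since $(\sigma+W)u=\sigma$ is constant, $(\sigma+W)(\Pi u-u)=[W]u$. By linearity, $[W]u$ is the average over $\omega$ of $c(\omega)[1/(P_1\cdots P_M)]u$. Apply~\eqref{eq:rules} repeatedly and use $1/P_a\le1$. This gives the pointwise bound
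\begin{equation}\label{eq:pointwise}
|\Pi u-u|\le\frac1\sigma\E_\omega\sum_{a=1}^M\big|[P_a]h_a\big|.
\end{equation}
Each $[P_a]h_a$ is a polynomial of degree at most $2K$. Its $L_2(\nu)$ norm therefore equals its Gaussian norm. Also $\E_\nu\Pi u=\E_\gamma u$. Hence $|\E_\nu u-\E_\gamma u|\le\sigma^{-1}\sum_a\E_\omega\|[P_a]h_a\|_2$.

Now fix $P=P_a$ and $h=h_a$. Multiplication by $P$ changes Hermite degree by at most $\Delta$. So $[P]h=[P]v$, where $v=\Pi_{K+\Delta}h-\Pi_{K-\Delta}h$. For any polynomial $v'$ of degree at most $2K$, H\"older's inequality and Fact~\ref{fact:hyper} give
\[
\|Pv'\|_2\le\|P\|_{2K+2}\,\|v'\|_{2+2/K}\le e^2(3K)^{\Delta/2}\|P\|_2\|v'\|_2.
\]
Apply this to $v'=\Pi v$ and to $v'=v$. Since $\|v\|_2\le\|h-\Pi_{K-\Delta}h\|_2$ and $2e^2<15$, the lemma follows.
\end{proof}

\paragraph{Proof Overview.}
We take $\omega$ to be the randomness of a path from $x$ to an independent Gaussian point $z$, and $c(\omega)=1-f(z)$. The polynomial $P_a$ is huge if the $a$th step of the path could cross $\partial f$, and it is close to $1$ on a typical step. If $f(x)=1$, every path ending in $\{f=0\}$ must cross, so $W(x)\ll\sigma$ and $u(x)\approx1$. For most $x$ with $f(x)=0$, enough paths consist only of typical steps that $W(x)\gg\sigma$ and $u(x)\approx0$. The derivatives of each $P_a$ are bounded in terms of $P_a$ itself. This property passes to $h_a$ and gives the required tail bound. The details are in Appendix~\ref{app:boundary}.

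\paragraph{Comparison with Prior Mollifiers.}
Weighted sums of squared derivatives appear in work on pseudorandom generators for polynomial threshold functions~\cite{Kan11,KM22}, and we borrow that device. There the target is given by a polynomial. Here the polynomial $g$ carries no information about which side of the boundary a point is on. The random paths supply that information.

\section{PQ Learning}\label{sec:pq}

All our lower bounds use the following lemma.

\begin{lemma}[Invisible Concepts]\label{lem:invisible}
Consider a class that contains the constant $0$, a training marginal $\cD$, and $0<\tau\le\eps$. Let $(c,Q)$ be a random pair consisting of a concept in the class and a test marginal. Suppose that
\begin{enumerate}
\item $\cD(c=1)\le\tau/2$ and $Q(c=1)>4\eps$ always, and
\item $\Pr[|\E_Q\phi-\E_\cD\phi|>\tau]\le p$ for every fixed $[-1,1]$-valued $\phi$.
\end{enumerate}
Then every SQ $\eps$-PQ or $\eps$-TDS learner with $q$ queries of tolerance $\tau$ has $(q+1)p\ge1/2$.
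\end{lemma}

\begin{proof}
Run the learner with target $0$, test marginal $\cD$, and exact answers. For a TDS learner, set $s\equiv1$. With probability at least $2/3$ it outputs $(h,s)$ with $\cD(s=1,h=0)\ge1-2\eps$. Fix such a run, and draw $(c,Q)$ independently.

All training answers remain valid for the target $c$, because $\cD(c=1)\le\tau/2$. With probability at least $1-(q+1)p$, all test answers are valid for $Q$ and also $Q(s=1,h=0)\ge1-3\eps$. In that case $Q(c=1,s=1,h=0)>\eps$.

Consider the oracle for $(c,Q)$ that gives the answers of the first run whenever they are valid. Against it, the learner fails with probability at least $\frac23(1-(q+1)p)$, on average over $(c,Q)$. This must be at most $1/3$.
\end{proof}

To supply the second condition, we hide a distribution $\nu$ on $\R^k$ in $\R^d$, where $d\ge kb$. Fix $k$ disjoint blocks of $b$ coordinates. Let the rows of $V\in\R^{k\times d}$ be independent uniform unit vectors, one supported on each block. Let $Q_V$ be the law of $V^\top y+(I-V^\top V)x$ for independent $y\sim\nu$ and $x\sim\gamma_d$. The next lemma is proved in Appendix~\ref{app:pq}.

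\begin{lemma}[Hiding]\label{lem:hide}
Let $b$ exceed an absolute constant, let $1\le k,j\le b^{1/8}$, and let $\nu$ match $2j$ moments. For every Borel $\phi\colon\R^d\to[-1,1]$,
\[
\Pr_V\Big[\big|\E_{Q_V}\phi-\E_{\gamma_d}\phi\big|>4b^{-j/24}\Big]\le\exp(-b^{1/4}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $16\eps\le1/2$, since otherwise constants sandwich $f$. Fix $f\in\cC$, let $\tau=d^{-t}$, and write $x_\theta=x\cos\theta+z\sin\theta$. Since $T_\rho f\to f$ in $L_2(\gamma_n)$ as $\rho\to1$, some $\theta\in(0,\pi/2)$ has $\Pr_{x,z\sim\gamma_n}[f(x)\ne f(x_\theta)]\le\tau/2$. Define subsets of $\R^{2n}$ by
\[
S_1=\{(x,z):f(x)=1,\ f(x_\theta)=0\},\qquad S_2=\{(x,z):f(x)=0,\ f(x_\theta)=1\}.
\]

We claim that for $i=1,2$ there is a polynomial $g_i\ge\one_{S_i}$ of degree at most $200t$ and mean at most $4\eps$. If not, Fact~\ref{fact:dual} gives $\nu$ matching $200t$ moments with $\nu(S_i)>4\eps$. Apply Lemma~\ref{lem:hide} with $k=2n$, $b=\lfloor\sqrt d\rfloor$ and $j=100t$. For large $d$ its hypotheses hold and $4b^{-j/24}\le\tau$.

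Let $c_V(x)=\one_{S_i}(Vx)$, and let $V_1,V_2$ be the two halves of the rows of $V$. Both $V_1$ and $V_1\cos\theta+V_2\sin\theta$ have orthonormal rows, so $c_V\in\Diff(\cC^{(d)})$. This class also contains $0$. Moreover $\gamma_d(c_V=1)\le\tau/2$ and $Q_V(c_V=1)=\nu(S_i)>4\eps$. Lemma~\ref{lem:invisible} now forces $q+1\ge\frac12\exp(b^{1/4})$, which contradicts $q\le\exp(d^{1/10})$. This proves the claim.

Let $g(x)=2\E_z[g_1(x,z)+g_2(x,z)]$ and $F=T_{\cos\theta}f$. Then $g$ has degree at most $200t$ and mean at most $16\eps$, and
\[
g(x)\ge2\Pr_z[f(x)\ne f(x_\theta)]=2|f(x)-F(x)|\qquad\text{for every }x.
\]
On the open set $\{g<1\}$, the value $f(x)$ is thus the integer at distance less than $1/2$ from $F(x)$. Since $F$ is continuous, $f$ is locally constant there. So $g\ge\one_{\partial f}$, and Theorem~\ref{thm:boundary} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
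Apply Theorem~\ref{thm:main} to $\cC_n$, with $d$ the larger of $n^{20}$ and a constant depending on $\eps$ and the learner. We may take $t$ constant in the polynomial case and $t=\mathrm{polylog}(d)$ in the quasipolynomial case. This gives the first part.

For the second, \cite[Theorem 4.1]{CGKSV26} gives a Gaussian PQ learner with error parameter $\eps$, rejection rate $\eta$ and constant confidence in time $\mathrm{poly}((d+1)^\ell,1/\eps,1/\eta)$. Here $\ell$ is the sandwiching degree at accuracy $\eps\eta/8$, which Corollary~\ref{cor:closure} bounds.
\end{proof}

\section*{Limitations and Future Work}

Our lower bounds concern SQ algorithms. They do not rule out algebraic methods, which can PQ learn parities~\cite{KK21}. As in~\cite{DKPZ21}, they also require the ambient dimension to be polynomially larger than that of the concept. We have not optimized the exponent $17$, and we do not know whether Theorem~\ref{thm:boundary} holds with a linear bound. Its proof uses rotation invariance, and it would be interesting to extend it to log-concave marginals.

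\appendix

\section{Extended Preliminaries}\label{app:prelim}

\begin{proof}[Proof of Fact~\ref{fact:dual}]
Clearly $\E_\nu f\le\E_\nu g=\E_\gamma g$ for any feasible $g$ and $\nu$. For the other direction, let $\psi(x)$ be the vector of nonconstant monomials of degree at most $K$, and let $\mathcal M$ be the convex hull of its range. The point $\psi_0=\E_\gamma\psi$ is interior to $\mathcal M$. Otherwise a separating hyperplane would give a nonconstant nonnegative polynomial of Gaussian mean zero.

For $y\in\mathcal M$, let $\Phi(y)$ be the supremum of $\E_\nu f$ over finitely supported $\nu$ with $\E_\nu\psi=y$. This function is bounded and concave, so it has a supergradient $v$ at $\psi_0$. The polynomial $g(x)=\Phi(\psi_0)+\langle v,\psi(x)-\psi_0\rangle$ satisfies $g(x)\ge\Phi(\psi(x))\ge f(x)$ and has mean $\Phi(\psi_0)$.
\end{proof}

We use the following form of Bernstein's inequality; see~\cite{EI20} for related results.

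\begin{lemma}\label{lem:bernstein}
Let $q$ be a Hilbert-valued polynomial of degree at most $\ell$, and let $x,z$ be independent Gaussians. Then for all $i,j\ge0$,
\[
\E\big|\partial_\theta^i\,q(x\cos\theta+z\sin\theta)\big|\le\ell^i\E|q|,\qquad \E|\nabla^jq|\le(e\ell)^j\E|q|.
\]
\end{lemma}

\begin{proof}
As a function of $\theta$, the expression is a trigonometric polynomial of degree at most $\ell$. Riesz's interpolation formula~\cite{Zyg} writes its derivative as a fixed linear combination of its translates, with absolute coefficients summing to $\ell$. Each point $x\cos\theta+z\sin\theta$ is a standard Gaussian, so iterating gives the first bound.

At $\theta=0$ the first derivative is $\nabla q(x)\cdot z$. By Fact~\ref{fact:hyper}, $|\nabla q(x)|\le e\E_z|\nabla q(x)\cdot z|$. This gives the second bound for $j=1$. Iterate it on the Hilbert-valued polynomials $\nabla^{j-1}q$.
\end{proof}

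Let $\cS(\Lambda)$ be the set of smooth functions $h\ge0$ such that $|\nabla^jh|\le\Lambda^jj!\,h$ everywhere, for all $j\ge1$.

\begin{lemma}\label{lem:smooth}
\begin{enumerate}
\item $\cS(\Lambda)$ contains the nonnegative constants. It is closed under nonnegative linear combinations, averages of uniformly bounded families, and composition with affine maps whose linear part has norm at most $1$.
\item If $h\in\cS(\Lambda)$ and $h'\in\cS(\Lambda')$, then $hh'\in\cS(\Lambda+\Lambda')$. If $h>0$, then $1/h\in\cS(2\Lambda)$.
\item If $h\in\cS(\Lambda)$, $h\le1$, $\Lambda\ge1$ and $K\ge4\Delta$, then $\|h-\Pi_{K-\Delta}h\|_2\le2^{-\lfloor\sqrt K/(4\Lambda)\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the triangle inequality and the chain rule.

By Leibniz's rule, $|\nabla^j(hh')|\le j!\sum_i\Lambda^i\Lambda'^{\,j-i}hh'\le j!(\Lambda+\Lambda')^jhh'$. For the reciprocal, put $b_j=h\,|\nabla^j(1/h)|/j!$. Differentiating $h\cdot(1/h)=1$ gives $b_j\le\sum_{i=1}^j\Lambda^ib_{j-i}$. As $b_0=1$, induction gives $b_j\le(2\Lambda)^j$.

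For the third part, let $j=\lfloor\sqrt K/(4\Lambda)\rfloor\le K/4$, and let $h^{=k}$ be the degree-$k$ Hermite component. We have $\|\nabla^jh\|_2^2=\sum_kk(k-1)\cdots(k-j+1)\|h^{=k}\|_2^2$. For $k>K-\Delta$ the coefficient is at least $(K/2)^j$. So the tail is at most $(\Lambda j\sqrt{2/K})^j\le2^{-j}$.
\end{proof}

\section{Sandwiching from the Boundary}\label{app:boundary}

We now prove Theorem~\ref{thm:boundary}. Fix $f,g,\ell,\eps$ as in its statement, and put
\[
\alpha=\frac1{2e\ell},\qquad\lambda=2\ell\log(1/\eps),\qquad x_\theta=x\cos\theta+z\sin\theta.
\]

\subsection{Certifying That an Arc Avoids the Boundary}

Let $q_i(x,z)=\partial_\theta^ig(x_\theta)|_{\theta=0}$ and $q_{ij}=\nabla^jq_i$, where the gradient is in all $2n$ variables. The derivative $\partial_\theta$ acts as $z\cdot\nabla_x-x\cdot\nabla_z$. So $q_{ij}$ has total degree at most $\ell$ and degree at most $i$ in $z$. Since $g\ge0$, Lemma~\ref{lem:bernstein} gives
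\begin{equation}\label{eq:qij}
\E|q_{ij}|\le\ell^i(e\ell)^j\eps.
\end{equation}
For $0<\beta\le\alpha$ define
\[
G_\beta(x,z)=\sum_{i,j\ge0}\beta^{2i}\alpha^{2j}|q_{ij}(x,z)|^2,\qquad H(x)=\E_zG_\alpha(x,z),\qquad\Gamma=\{x:H(x)\le1/256\}.
\]
By~\eqref{eq:qij}, the series converges in the finite-dimensional space of polynomials of degree at most $2\ell$. Thus $G_\beta=|Y|^2$ for the Hilbert-valued polynomial $Y=(\beta^i\alpha^jq_{ij})_{i,j}$, which has degree at most $\ell$.

\begin{lemma}\label{lem:arc}
For $0<\beta\le\alpha$ the following hold.
\begin{enumerate}
\item[(a)] For all $x,z\in\R^n$, if $G_\beta(x,z)<1/4$ then $f(x)=f(x_\beta)$.
\item[(b)] $G_\beta\in\cS(2/\alpha)$.
\item[(c)] $\E\sqrt{G_\beta}\le\E\sqrt H\le4\eps$.
\item[(d)] If $x\in\Gamma$, $p\ge2$ and $\beta\le\alpha/\sqrt p$, then $\Pr_z[G_\beta(x,z)>1/16]\le4^{-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0\le\theta\le\beta$, Taylor's formula and Cauchy--Schwarz give
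$g(x_\theta)=\sum_i\theta^iq_i/i!\le2\sqrt{G_\beta}<1$.
So the arc avoids $\partial f$, and $f$ is constant along it.

(b) Differentiating $Y$ shifts the index $j$, so $|\nabla^kY|\le\alpha^{-k}|Y|$. Leibniz's rule gives $|\nabla^kG_\beta|\le(2/\alpha)^kG_\beta$.

(c) The first inequality follows from $G_\beta\le G_\alpha$ and Jensen's inequality. For the second, apply Fact~\ref{fact:hyper} in $z$ and then~\eqref{eq:qij}:
\[
\E\sqrt H\le\sum_{i,j}\alpha^{i+j}\E_x\|q_{ij}(x,\cdot)\|_2\le\sum_{i,j}\alpha^{i+j}e^i\E|q_{ij}|\le\eps\sum_{i,j}2^{-i-j}=4\eps.
\]

(d) By Minkowski's inequality and Fact~\ref{fact:hyper} in $z$,
\[
\|G_\beta(x,\cdot)\|_{p/2}\le\sum_{i,j}(\beta^2p)^i\alpha^{2j}\|q_{ij}(x,\cdot)\|_2^2\le H(x)\le1/256.
\]
Now apply Markov's inequality to $G_\beta^{p/2}$.
\end{proof}

\subsection{A Path to an Independent Point}

Let $m=2\lceil C_1\ell^2\log\lambda\rceil$ for a large absolute constant $C_1$. Let $\omega=(z_1,\dots,z_m)$ consist of independent Gaussian vectors. Starting from $x_0=x$, define
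\[
x_a=x_{a-1}\cos\alpha+z_a\sin\alpha\qquad(1\le a\le m).
\]
Then $x_m=\delta x+\sqrt{1-\delta^2}\,z$, where $\delta=\cos^m\alpha$ and $z$ is a standard Gaussian determined by $\omega$ alone.

One more short arc removes the remaining dependence on $x$. Let $\beta=\arcsin\delta$ and $z_{m+1}=\delta z-\sqrt{1-\delta^2}\,x$. Then
\[
z=x_m\cos\beta+z_{m+1}\sin\beta.
\]
When $x\sim\gamma_n$, the vectors $x_m$ and $z_{m+1}$ are independent standard Gaussians. Put $p=(m+1)\log(1/\eps)$. We have $\beta\le2\delta\le2e^{-m\alpha^2/2}$, so $\beta\le\alpha/\sqrt p$ when $C_1$ is large enough.

Define the certificates of the steps by
\[
G^{(a)}=G_\alpha(x_{a-1},z_a)\quad(1\le a\le m),\qquad G^{(m+1)}=G_\beta(x_m,z_{m+1}).
\]
For fixed $\omega$, each is a polynomial in $x$ of degree at most $2\ell$. Each lies in $\cS(2/\alpha)$, by Lemma~\ref{lem:arc}(b) and Lemma~\ref{lem:smooth}. By Lemma~\ref{lem:arc}(a), for all $x$ and $\omega$,
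\begin{equation}\label{eq:cert}
\max_aG^{(a)}<1/4\quad\Longrightarrow\quad f(x)=f(z).
\end{equation}

\begin{lemma}[Survival]\label{lem:survive}
Let $\zeta=\eps^m$. For all $x$ outside a set of Gaussian measure at most $162\eps$,
\[
\Pr_\omega\big[\max_aG^{(a)}\le1/16\big]\ge\zeta/2.
\]
\end{lemma}

\begin{proof}
Given a pair $(y,y')$, define $v,v'$ by $y'=y\cos\alpha+v\sin\alpha$ and $y=y'\cos\alpha+v'\sin\alpha$. Call the pair \emph{safe} if $y,y'\in\Gamma$ and both $G_\alpha(y,v)$ and $G_\alpha(y',v')$ are at most $1/16$. This condition is symmetric. If $y,v$ are independent Gaussians, then $(y,y')$ is exchangeable. By Lemma~\ref{lem:arc}(c) and Markov's inequality, it is unsafe with probability at most $2\cdot64\eps+2\cdot16\eps=160\eps$.

The operator $\mathcal K\phi(y)=\E_v[\one\{(y,y')\text{ safe}\}\,\phi(y')]$ is therefore self-adjoint on $L_2(\gamma_n)$, and it preserves nonnegativity. The value $\mathcal K^m1(x)$ is the probability that the first $m$ steps from $x$ are all safe. Let $B=\{\mathcal K^m1<\zeta\}$, and suppose $\gamma_n(B)>161\eps$. Then
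\[
\|\mathcal K\one_B\|_2\ge\langle\mathcal K\one_B,1\rangle\ge\gamma_n(B)-160\eps\ge\eps.
\]
As in the Blakley--Roy inequality~\cite{BR65}, apply Jensen's inequality to the spectral measure of $\one_B$. Since $m$ is even,
\[
\langle\one_B,\mathcal K^m1\rangle\ge\langle\one_B,\mathcal K^m\one_B\rangle\ge\gamma_n(B)\Big(\frac{\|\mathcal K\one_B\|_2^2}{\gamma_n(B)}\Big)^{m/2}\ge\gamma_n(B)\,\zeta.
\]
This contradicts the definition of $B$. Hence $\gamma_n(B)\le161\eps$.

If the first $m$ steps are safe, then $G^{(a)}\le1/16$ for $a\le m$, and $x_m\in\Gamma$. By Lemma~\ref{lem:arc}(d),
\[
\Pr_{x,\omega}\big[x_m\in\Gamma,\ G^{(m+1)}>1/16\big]\le4^{-p}\le\eps\zeta/2.
\]
So outside a set of $x$ of measure $\eps$, this event has conditional probability at most $\zeta/2$. Combining the two exceptional sets proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}

Let $r=\lceil(m+6)\log(1/\eps)\rceil$. Define $W$, $u$ and $h_a$ by~\eqref{eq:u}, with
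\[
M=m+1,\qquad P_a=1+(8G^{(a)})^r,\qquad\Delta=2\ell r,\qquad c(\omega)=1-f(z),\qquad\sigma=\eps\zeta.
\]
The coefficient $c(\omega)$ does not depend on $x$, as~\eqref{eq:u} requires.

\paragraph{The function $u$ approximates $f$ from above.}
Suppose $f(x)=1$. By~\eqref{eq:cert}, every $\omega$ with $c(\omega)=1$ has some $G^{(a)}\ge1/4$, and hence $P_a\ge2^r$. So $W(x)\le2^{-r}\le\eps\sigma$ and $u(x)\ge1-\eps$.

Suppose instead that $f(x)=0$ and that $x$ satisfies Lemma~\ref{lem:survive}. Every $\omega$ with $\max_aG^{(a)}\le1/16$ has $c(\omega)=1$, by~\eqref{eq:cert}. It also has $\prod_aP_a\le(1+2^{-r})^{m+1}\le2$. So $W(x)\ge\zeta/4$ and $u(x)\le4\eps$.

Since $0<u\le1$, we conclude that
\begin{equation}\label{eq:approx}
f\le u+\eps\ \text{ everywhere},\qquad\E_\gamma u\le\E_\gamma f+166\eps.
\end{equation}

\paragraph{The function $u$ is fooled.}
By Lemma~\ref{lem:smooth}, $P_a\in\cS(2r/\alpha)$ and $1/P_a\in\cS(4r/\alpha)$. Hence $\sigma+W\in\cS(4rM/\alpha)$ and $u\in\cS(8rM/\alpha)$. For every $\omega$, it follows that
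\[
h_a\in\cS(\Lambda)\ \text{ with }\ \Lambda=12rM/\alpha,\qquad0<h_a\le1.
\]
Let $K=\lceil(C_2\Lambda\Delta\log\lambda)^2\rceil$ for a large absolute constant $C_2$. Lemma~\ref{lem:smooth} gives $\|h_a-\Pi_{K-\Delta}h_a\|_2\le2^{-j}$, where $j=\lfloor\sqrt K/(4\Lambda)\rfloor$.

When $x\sim\gamma_n$, the argument of each certificate is a standard Gaussian in $\R^{2n}$. Fact~\ref{fact:hyper} applied to $Y$, together with Lemma~\ref{lem:arc}(c), gives $\|\sqrt{G_\alpha}\|_{4r}\le(4r)^{\ell/2}e^\ell\cdot4\eps\le2(30r)^{\ell/2}$. Since $G_\beta\le G_\alpha$,
\[
\E_\omega\|P_a\|_2\le1+8^r\big\|\sqrt{G_\alpha}\big\|_{4r}^{2r}\le1+32^r(30r)^{\ell r}\le K^\Delta.
\]
Let $\nu$ match $4K$ moments. We have $1/(\eps\sigma)\le2^r\le2^\Delta$ and $M\le\Delta$. So Lemma~\ref{lem:transfer} yields
\[
\Big|\E_\nu u-\E_\gamma u\Big|\le\frac{15M(3K)^{\Delta/2}K^\Delta}{\sigma}\,2^{-j}\le\eps\,K^{3\Delta}2^{-j}\le\eps.
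\]
The last step holds for large $C_2$, because $j\ge\frac14C_2\Delta\log\lambda-1$ while $\log K=O(\log\lambda+\log C_2)$.

\paragraph{Conclusion.}
With~\eqref{eq:approx}, we get $\E_\nu f\le\E_\gamma f+168\eps$ for every $\nu$ that matches $4K$ moments. The function $1-f$ has the same boundary, so the same bound holds for it. Fact~\ref{fact:dual} gives sandwiching polynomials of degree $4K$ with expected gap at most $336\eps$. Finally,
\[
\Lambda\Delta=O(\ell^2r^2m)=O\big(\ell^2m^3\log^2(1/\eps)\big)=O(\lambda^8\log^3\lambda),
\]
so $K=O(\lambda^{16}\log^8\lambda)=O(\lambda^{17})$. \qed

\section{PQ Learning}\label{app:pq}

\subsection{Proof of Lemma~\ref{lem:hide}}

Let $\nu'$ be the restriction of $\nu$ to the ball $|y|^2\le b^{1/4}$, without renormalizing. Let $Q'_V$ be the corresponding part of $Q_V$. By Markov's inequality, the discarded mass is
\[
\delta_0\le b^{-j/4}\E_\gamma|y|^{2j}\le\big((k+2j)\,b^{-1/4}\big)^j\le b^{-j/12}.
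\]

\paragraph{Hermite coefficients.}
Let $\{H_I\}$ be the orthonormal Hermite basis on $\R^k$, and let
$A_i=\sum_{|I|=i}\big(\int H_I\,d(\nu'-\gamma_k)\big)^2$.
Consider a polynomial $q$ of degree at most $j$ with $\|q\|_2=1$. The integral $\int q\,d(\nu'-\gamma_k)$ is minus the integral of $q$ over the discarded part of $\nu$. Its square is at most $\delta_0\E_\nu q^2=\delta_0$. Hence $\sum_{i\le j}A_i\le\delta_0$.

For $0\le\rho<1$, Mehler's formula gives
$\sum_I\rho^{|I|}H_I(y)^2=(1-\rho^2)^{-k/2}e^{\rho|y|^2/(1+\rho)}$.
By Cauchy--Schwarz it follows that
\begin{equation}\label{eq:mehler}
\sum_{i\ge1}\rho^iA_i\le(1-\rho^2)^{-k/2}\exp(\rho\,b^{1/4}).
\end{equation}
At $\rho=b^{-1/4}$ the right side is at most $3$. So for $\rho\le b^{-1/3}$ we have $\sum_{i>j}\rho^iA_i\le3b^{-j/12}$, and therefore
\begin{equation}\label{eq:small}
\sum_{i\ge0}\rho^iA_i\le4b^{-j/12}.
\end{equation}

\paragraph{Correlations.}
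Let $V,V'$ be independent, with rows $v_l$ and $v'_l$, and let $\rho=\max_l|\langle v_l,v_l'\rangle|$. Each inner product has density at most $\sqrt b\,(1-s^2)^{(b-3)/2}$ on $[-1,1]$. By~\eqref{eq:mehler}, for large $b$,
\begin{equation}\label{eq:large}
\E\Big[\one\{\rho>b^{-1/3}\}\sum_{i\ge1}\rho^iA_i\Big]\le2k\sqrt b\,(1-b^{-2/3})^{(b-3-k)/2}e^{b^{1/4}}\le e^{-b^{1/3}/3}.
\end{equation}
For $\kappa<1$, the signed measure $T_\kappa(Q'_V-\gamma_d)$ has a density $\psi_V$ with respect to $\gamma_d$, namely
\[
\psi_V(x)=\sum_I\kappa^{|I|}\Big(\int H_I\,d(\nu'-\gamma_k)\Big)H_I(Vx).
\]
The blocks are independent, so $\langle H_I(V\cdot),H_{I'}(V'\cdot)\rangle=\one\{I=I'\}\prod_l\langle v_l,v'_l\rangle^{I_l}$. Thus $|\langle\psi_V,\psi_{V'}\rangle|\le\sum_i\rho^iA_i$.

\paragraph{Conclusion.}
Suppose the event $E$ in the lemma has probability $p>\exp(-b^{1/4})$. Define
\[
\xi(V)=p^{-1}\one_E(V)\,\mathrm{sign}\Big(\E_{Q_V}\phi-\E_{\gamma_d}\phi\Big),\qquad\chi=\E_V\big[\xi(V)(Q'_V-\gamma_d)\big].
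\]
Then $\E|\xi|=1$ and $|\xi|\le1/p$. By~\eqref{eq:small}, \eqref{eq:large} and $A_0\le\delta_0$, the density of $T_\kappa\chi$ has squared $L_2(\gamma_d)$ norm at most
\[
4b^{-j/12}+p^{-2}e^{-b^{1/3}/3}\le5b^{-j/12}.
\]
So $T_\kappa\chi$ has total variation norm at most $\sqrt5\,b^{-j/24}$. As $\kappa\to1$ these measures converge weakly to $\chi$, and the total variation norm is lower semicontinuous. The same bound therefore holds for $\chi$. Restoring the discarded mass,
\[
\E_V\Big[\big|\E_{Q_V}\phi-\E_{\gamma_d}\phi\big|\ \Big|\ E\Big]\le\sqrt5\,b^{-j/24}+\delta_0<4b^{-j/24}.
\]
This contradicts the definition of $E$. \qed

\subsection{Proof of Theorem~\ref{thm:cube}}

Let $\nu$ be an $\ell$-wise independent distribution on $\{\pm1\}^k$, with $k\le\sqrt d$. Choose a random injection $\pi\colon[k]\to[d]$ and random signs $\varsigma_1,\dots,\varsigma_k$. Let $Q$ be the distribution under which $(\varsigma_ix_{\pi(i)})_{i\le k}\sim\nu$ and the other coordinates are independent and uniform. Put $\hat\nu(I)=\E_\nu\prod_{i\in I}y_i$. For any $\phi$ with values in $[-1,1]$,
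\[
\E_Q\phi-\E_{\mu_d}\phi=\sum_{|I|>\ell}\hat\nu(I)\,\hat\phi(\pi(I))\prod_{i\in I}\varsigma_i.
\]
The signs make the terms orthogonal. By Parseval's identity, the second moment is at most $\max_{\ell<i\le k}\binom ki/\binom di\le d^{-(\ell+1)/2}$. So the second condition of Lemma~\ref{lem:invisible} holds with
\begin{equation}\label{eq:cubehide}
p=d^{-(\ell+1)/2}/\tau^2.
\end{equation}

\paragraph{Part 1.}
Let $\ell$ be the least nonnegative integer for which $(q+1)p<1/2$. Then $\ell=O(\log(q/\tau)/\log d)$. Suppose some $\ell$-wise independent $\nu_0$ and some $f\in\cC$ have $\E_{\nu_0}f>\E_{\mu_n}f+\eps$. Take $\nu=\nu_0^{\otimes m}$, which is also $\ell$-wise independent. Let $S$ be the event that the average of $f$ over the $m$ blocks is at least $\E_{\mu_n}f+\eps/2$.

By Hoeffding's inequality, $\mu_{mn}(S)\le\tau/2$ and $\nu(S)\ge1-\tau/2>4/10$. The embedded copies of $\one_S$ and the constant $0$ lie in $\mathrm{Thr}_m(\cC)$. This contradicts Lemma~\ref{lem:invisible}. The case $\E_{\nu_0}f<\E_{\mu_n}f-\eps$ is symmetric. So $\ell$-wise independence fools $\cC$ to within $\eps$, and linear programming duality~\cite{Baz09} gives $\cL_1(\cC,\mu_n,2\eps)\le\ell$.

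\paragraph{Part 2.}
We adapt the OR-of-parities example from~\cite{LV96}. Let $d$ be large, and set
\[
w=\lfloor\tfrac12\log d\rfloor,\qquad m=\lceil\log^4d\rceil,\qquad r=\Big\lfloor\frac{\log(d/5)}{\log(2m)}\Big\rfloor,\qquad\tau=d^{-rw/8}.
\]
Split $k=mw$ variables into $m$ blocks of size $w$. Let $S$ be the event that every block has even parity. Its complement is a DNF with $m2^{w-1}\le d$ terms, and $\mu_k(S)=2^{-m}\le\tau/2$.

Choose a uniformly random polynomial of degree less than $r$ over a field of characteristic $2$ and size between $m$ and $2m$. Take the traces of its values at $m$ distinct points. These bits are $r$-wise independent, and they are all zero with probability at least $(2m)^{-r}\ge5/d$. Let $\nu$ draw each block uniformly, subject to its parity being the corresponding bit. Then $\nu(S)>4/d$.

A nonempty $I$ has $\hat\nu(I)\ne0$ only if it is a union of more than $r$ whole blocks. So $\nu$ is $rw$-wise independent, and~\eqref{eq:cubehide} gives $p\le d^{-rw/4}$. Apply Lemma~\ref{lem:invisible} with $\eps=1/d$ and the labels flipped. Any learner needs either tolerance below $d^{-rw/8}$ or at least $\frac12d^{rw/4}-1$ queries. Since $rw=\Theta(\log^2d/\log\log d)$, the claim follows. \qed

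\end{document}
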